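\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathfrak C_\lambda}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}
\title[Bilinear spherical maximal function: the sharp range]{The sharp range for the bilinear spherical maximal function with fractal dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

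\begin{abstract}
For $d\ge3$ and $0\le\beta\le1$ we determine, up to the critical boundary, the exponents for which the bilinear spherical maximal function on $\R^d$ is bounded for all dilation sets of upper Minkowski dimension $\beta$. The range is sharp for every such set whose Hausdorff dimension also equals $\beta$. In the plane the same description holds for $\beta\le1/12$ and fails for $1/2<\beta<1$. The proof connects the problem with sums of points on the paraboloid and with the fractal $L^2$ estimate of Du and Zhang.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $d\ge2$ and $E\subset\R_+$. Write $M_Ef(x)$ for the supremum of the averages of $|f|$ over spheres with centre $x$ and radius in $E$. By the theorems of Stein \cite{St} and Bourgain \cite{Bo}, $M_{\R_+}$ is bounded on $L^p$ exactly when $p>\frac d{d-1}$. Seeger, Wainger and Wright \cite{SWW} showed that for general $E$ the critical exponent is $1+\frac\beta{d-1}$, where $\beta$ is the following dimension.

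\begin{definition}
Put $E_k=(2^{-k}E)\cap[1,2]$. The upper Minkowski dimension of $E$ is the least $\beta\ge0$ such that, for all $\epsilon>0$, $k\in\Z$ and $0<\sigma\le1$, the set $E_k$ can be covered by $C_\epsilon\sigma^{-\beta-\epsilon}$ intervals of length $\sigma$.
\end{definition}

\subsection{Bilinear spherical maximal function}
We study
\[\M_E(f,g)(x)=\sup_{t\in E}\Big|\int_{\mathbb S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z)\Big|\]
as a map $L^{p_1}\times L^{p_2}\to L^p$. Throughout, $1\le p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. These averages were introduced in \cite{GGIPS}. For $p_1,p_2>1$, Jeong and Lee \cite{JL} proved that $\M_{\R_+}$ is bounded if and only if $\frac1p<2-\frac1d$. Borges and Foster \cite{BF} proved that the lacunary operator $\M_{lac}=\M_{2^\Z}$ is bounded for all $p_1,p_2>1$; see Christ and Zhou \cite{CZ} for $d=1$.

Fractal sets were considered by Borges, Foster and Ou \cite{BFO}, and the survey \cite{Bor} asks for the sharp region for $\M_E$. The best earlier result we know of is due to Choudhary, Shen and Shrivastava.

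\begin{thmA}[\cite{CSS}]
Let $E$ have upper Minkowski dimension $\beta$. Put $b=\max\{\frac{2d-1}{2d},\frac{2d-2}{2d-2+\beta}\}$. Put $a=\frac{d-1}d$ if $d=2,3$, and $a=\max\{\frac{d-1}d,\frac{d-3}{d-3+\beta}\}$ if $d\ge4$. Then $\M_E$ is bounded when $(\frac1{p_1},\frac1{p_2})$ is interior to the convex hull of $(0,0)$, $(1,0)$, $(1,a)$, $(b,b)$, $(a,1)$, $(0,1)$.
\end{thmA}

Strong bounds on the edges $p_i=1$ are also stated in \cite{CSS}. Vergara \cite{V} has since shown that they fail for $\M_{lac}$, so on these edges one should ask for weak type. At the corner $p_1=p_2=1$ even weak type fails for $\M_{lac}$, by Lee, Li, Wen and Wu \cite{LLWW}.

\section{Main results}
Write $u=1-\frac1{p_1}$, $v=1-\frac1{p_2}$ and
\[\Theta_\beta(u,v)=d(u+v)-(1-\beta)\max\Big\{\frac u2+v,\ u+\frac v2,\ \frac d{d+1}(u+v)\Big\}.\]
For $d\ge3$, the condition $\Theta_\beta\ge\beta$ describes the polygon in the $(\frac1{p_1},\frac1{p_2})$ square with vertices $(0,0),(1,0),Q,P_1,P_2,R,(0,1)$. Here
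\[Q=\Big(1,\frac{d-1}{d-1+\beta}\Big),\qquad P_1=\Big(1-\frac{2\beta}{d(d+\beta)},\,1-\frac{(d-1)\beta}{d(d+\beta)}\Big),\]
and $R,P_2$ are their reflections in the diagonal. For $d=3$ we have $P_1=P_2$. For $d=2$ these two points are replaced by the diagonal point with coordinate $\frac{5+\beta}{5+3\beta}$.

\begin{theorem}\label{main}
Let $d\ge3$, let $E\subset\R_+$ have upper Minkowski dimension $\beta$, and assume $\Theta_\beta(u,v)>\beta$. Then $\M_E$ maps $L^{p_1}(\R^d)\times L^{p_2}(\R^d)$ boundedly into $L^p(\R^d)$ if $p_1,p_2>1$, and into $L^{p,\infty}(\R^d)$ if $p_1=1$ or $p_2=1$.
\end{theorem}

\begin{theorem}\label{nec}
Let $d\ge2$ and let $E\subset\R_+$ have Hausdorff dimension $\beta$. If $\M_E:L^{p_1}\times L^{p_2}\to L^{p,\infty}$ is bounded, then $\Theta_\beta(u,v)\ge\beta$.
\end{theorem}

Thus Theorem \ref{main} is sharp, up to the boundary $\Theta_\beta=\beta$, whenever the two dimensions agree, as they do for self-similar Cantor sets. For $0<\beta<1$ it improves Theorem A both on the edges and on the diagonal. For instance, if $d=3$ and $\beta=\frac12$, the values $a=\frac23$, $b=\frac89$ become $\frac45$, $\frac{19}{21}$. The plane behaves differently.

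\begin{theorem}\label{plane}
Let $d=2$, and let $\beta$ denote the upper Minkowski dimension of $E$.
\begin{enumerate}
\item If $\beta\le\frac1{12}$, the conclusions of Theorem \ref{main} hold whenever $\Theta_\beta(u,v)>\beta$.
\item For every $\beta$, Theorem A holds with $b=\frac{2+\beta}{2+2\beta}$.
\item For each $\frac12<\beta<1$ there is a set $E$ for which weak type requires $4u+(5\beta-1)v\ge3\beta-1$. This excludes a neighbourhood of $Q$, so Theorem \ref{main} is false for $d=2$.
\end{enumerate}
\end{theorem}

We do not determine the planar region for $\frac1{12}<\beta<1$, and we do not treat the boundary $\Theta_\beta=\beta$. The case $\beta=0$, together with \cite{LLWW}, gives the following.

\begin{corollary}
For every $d\ge2$, $\M_{lac}:L^{p_1}\times L^{p_2}\to L^{p,\infty}$ is bounded if and only if $(p_1,p_2)\ne(1,1)$.
\end{corollary}

\subsection*{Methodology of proofs}
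Put $\tilde y=(y,|y|^2)$. The quantity $|x-y|^2+|x-z|^2$ depends on $(y,z)$ only through $\tilde y+\tilde z$. The adjoint of the linearized operator is therefore a function on $\R^{d+1}$.
\begin{itemize}
\item At $P_1$, an $L^2$ argument in the manner of C\'ordoba \cite{Co} shows that the level sets of this function behave like sets of dimension $1-\beta$. We count the sums $\tilde y+\tilde z$ in such a set using the theorem of Du and Zhang \cite{DZ}.
\item At $Q$, freezing $y$ gives a Radon transform with fold singularities. We decompose by the distance to the fold, an idea from \cite{PS,SS}.
\item The passage to all scales is a Calder\'on--Zygmund argument of the kind used in \cite{CZ,CSS}.
\item The examples are products of a lattice and a short arithmetic progression. They are related in spirit to the Schr\"odinger examples of \cite{Bo2,DKWZ}.
\end{itemize}

\subsection*{Organization of the paper}
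Section \ref{s:red} introduces a model operator. Sections \ref{s:sum} and \ref{s:L2} contain the two main tools, and Section \ref{s:loc} the local estimates. The positive results are completed in Section \ref{s:glob}. The counterexamples are in Section \ref{s:ex}.

\section{Reduction to a single frequency}\label{s:red}
Throughout, $\la\ge2$ is dyadic, $\de=1/\la$ and $\alpha=1-\beta$. We write $X\lessapprox Y$ if $X\le C_\epsilon\la^\epsilon Y$ for every $\epsilon>0$. An error is \emph{negligible} if it carries a factor $O(\la^{-N})$ for every $N$. The Hardy--Littlewood maximal operator is $M_{HL}$.

Fix an even $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $\eta\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$. Set
\begin{gather*}
\chi(\tau)=(\chi_0(\tau)-\chi_0(2\tau))\one_{\tau>0},\qquad \psi_\la(w)=\int\chi(\tau/\la)e^{i\tau w}d\tau,\\
K^n_s(y,z)=\eta(y)\eta(z)\int\chi_0(2^{-n}\tau)e^{i\tau(|y|^2+|z|^2-s)}d\tau,\\
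\M^n(f,g)(x)=\sup_k\sup_{t\in E_k}\Big|\iint K^n_{t^2}(y,z)f(x-2^ky)g(x-2^kz)\,dy\,dz\Big|.
\end{gather*}
Note that $|\psi_\la|\lesssim\la$, and that $\psi_\la(w)$ is negligible for $|w|\ge\de^{1-\epsilon}$.

For continuous $f,g$ we have $\M_E(f,g)\lesssim\liminf_n\M^n(f,g)$. So it suffices to bound $\M^n$ on real functions, uniformly in $n$. Define $\M_{\la,k}$ like $\M^n$, but with $k$ fixed and with kernel $\eta(y)\eta(z)\psi_\la(|y|^2+|z|^2-t^2)$. Since $d\ge2$, we have $\int|K_s^n(y,z)|dz\lesssim1$. This bound and the dyadic decomposition in $\tau$ give
\begin{align}
\M^n(f,g)&\lesssim\min\{\|g\|_\infty M_{HL}f,\ \|f\|_\infty M_{HL}g\},\label{triv}\\
\M^n(f,g)&\lesssim M_{HL}f\,M_{HL}g+\sum_\la\sup_k\M_{\la,k}(f,g).\label{dec}
\end{align}

Let $\B=[-4,4]^d$, $\Phi(x,y,z)=|x-y|^2+|x-z|^2$ and $S=\{\de\lfloor t^2/\de\rfloor:t\in E_k\}\subset[1,4]$. Then $\#S\lessapprox\la^\beta$, and $S$ is covered by $\lessapprox\sigma^{-\beta}$ intervals of length $\sigma$ for $\de\le\sigma\le1$. The model operator is
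\[\T(f,g)(x)=\max_{s\in S}\Big|\iint\psi_\la(\Phi(x,y,z)-s)f(y)g(z)\,dy\,dz\Big|.\]
Let $\CC(u,v)$ be the least constant such that, for all $k$,
\[\|\T(f,g)\|_{L^p(\B)}\le\CC(u,v)|F|^{1-u}|G|^{1-v}\quad\text{if } |f|\le\one_F,\ |g|\le\one_G,\ F,G\subset\B.\]
Here $\frac1p=2-u-v$. When $p\le1$ it is enough to estimate the $L^1(\B)$ norm. The function $\log\CC$ is symmetric, and it is convex by H\"older's inequality.

All our bounds for $\CC$ hold for any smooth $\chi$ supported in $[\frac12,2]$, with constants controlled by a $C^N$ norm of $\chi$. With this understanding, call $(u,v)$ \emph{good} if $\CC(u,v)\lesssim\la^{-\epsilon}$ for some $\epsilon>0$.

\begin{lemma}\label{single}
If $(u,v)$ is good, $p\le1$ and $p_1,p_2<\infty$, then for some $\epsilon>0$ and all $k$,
\[\|\M_{\la,k}(f,g)\|_p\lesssim\la^{-\epsilon}\|f\|_{p_1}\|g\|_{p_2}.\]
\end{lemma}
\begin{proof}
By scaling, and by H\"older's inequality over unit cubes, we need only bound the unit-scale operator on $[0,1]^d$, for $f,g$ of norm one supported in $\B$. Expand $\eta(x-y)\eta(x-z)$ in a Fourier series. Expand $e^{-i\tau(t^2-s)}$, where $s\in S$ and $0\le t^2-s<\de$, in a Taylor series. This reduces matters to $\T$.

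Averaging $f$ and $g$ over dyadic cubes of side $\la^{-3}$, and then discarding values below $\la^{-2}$ in modulus, changes $\T(f,g)$ by $O(\la^{-1})$. There remain $O(\log\la)$ dyadic level sets of each function, and we apply the definition of $\CC$ to each pair.
\end{proof}

For $\zeta=(w,\omega)\in\R^d\times\R$ put $q_\zeta(x)=2|x|^2-2x\cdot w+\omega$, so that $\Phi(x,y,z)=q_{\tilde y+\tilde z}(x)$. Define
\[\Sigma(\zeta,s,\sigma)=\{x\in2\B:|q_\zeta(x)-s|\le\sigma\},\qquad J(x,y,z)=(2x-y-z)\cdot(x-z).\]

\begin{lemma}\label{shell}
\begin{enumerate}
\item The set $\Sigma(\zeta,s,\sigma)$ meets a tube of radius $r$ in measure $\lesssim\sigma r^{d-2}$. In particular its measure is $\lesssim\sigma$.
\item The set $\Sigma(\zeta,s,\sigma)\cap\Sigma(\zeta',s',\sigma)$ is empty unless $|\omega-\omega'-s+s'|\lesssim\sigma+|w-w'|$. If $d\ge3$, its measure is $\lesssim\sigma^2/(\sigma+|w-w'|)$.
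\item If $d\ge3$, $s\in[1,4]$, $y,z\in\B$ and $\kappa\ge\de$, then
\[\int_{\{x\in2\B:\,|J(x,y,z)|\le\kappa\}}|\psi_\la(\Phi(x,y,z)-s)|\,dx\lesssim\kappa.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every $2$-plane meets $\Sigma(\zeta,s,\sigma)$ in area at most $\pi\sigma$. Fubini's theorem gives (1). For $d\ge3$ it also shows that $\Sigma(\zeta,s,\sigma)$ meets a slab of width $\kappa$ in measure $\lesssim\sigma\kappa$. Since $q_\zeta-q_{\zeta'}$ is affine with gradient $2(w'-w)$, (2) follows.

For (3) use $\Phi-J=(x-y)\cdot(z-y)$. If $|\Phi-s|\le\sigma$, $|J|\le\kappa$ and $\sigma+\kappa\le\frac12$, then $|z-y|\gtrsim1$ and $x$ lies in a slab of width $O(\sigma+\kappa)$. In all cases the set of such $x$ therefore has measure $\lesssim\sigma(\sigma+\kappa)$. Now sum over $\sigma=2^j\de$, using the decay of $\psi_\la$.
\end{proof}

Part (1) gives the following bounds; the first is a form of the $L^1\times L^1$ estimate of \cite{IPS}:
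\begin{equation}\label{L1}
\|\T(f,g)\|_{L^1(\B)}\lessapprox\la^\beta\|f\|_1\|g\|_1,\qquad \T(f,g)\lesssim\|f\|_1\|g\|_\infty\ \text{ on }\B.
\end{equation}
Here, and until Section \ref{s:glob}, $f$ and $g$ are supported in $\B$. Next let
\[\G g(x)=\Big(\int_{\la/2}^{2\la}\Big|\int e^{i\tau|x-z|^2}g(z)\,dz\Big|^2d\tau\Big)^{1/2}.\]
Cauchy--Schwarz in $\tau$ and Plancherel's theorem in $x$ give
\begin{equation}\label{L2}
\T(f,g)\lesssim\G f\,\G g,\qquad\|\G g\|_\infty\lesssim\la^{\frac12}\|g\|_1,\qquad\|\G g\|_2\lesssim\la^{\frac{1-d}2}\|g\|_2.
\end{equation}
Consequently
\begin{equation}\label{basic}
\begin{gathered}
\CC(0,0)\lessapprox\la^\beta,\qquad \CC(0,1)+\CC(1,1)\lesssim1,\\
\CC(\tfrac12,\tfrac12)\lesssim\la^{1-d},\qquad\CC(0,\tfrac12)\lesssim\la^{1-d/2}.
\end{gathered}
\end{equation}

\section{Sums of points on the paraboloid}\label{s:sum}
We use the following theorem of Du and Zhang \cite[Corollary 1.7]{DZ}. Let $1\le\nu\le d+1$. Let $X\subset B(0,R)\subset\R^{d+1}$ be a union of lattice unit cubes, at most $\gamma t^\nu$ of which lie in any ball of radius $t\ge1$. Then, for $h$ supported in the unit ball of $\R^d$,
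\begin{equation}\label{DZ}
\int_X\Big|\int e^{i\xi\cdot\tilde y}h(y)\,dy\Big|^2d\xi\le C_\epsilon\gamma^{\frac2{d+1}}R^{\frac\nu{d+1}+\epsilon}\|h\|_2^2.
\end{equation}
By rescaling, the unit ball may be replaced by any fixed ball.

\begin{proposition}\label{sum}
Let $d\ge2$, $n=\max\{d,3\}$, and let $r\in[\de,1]$ be dyadic. Let $\sA,\sB\subset\B$ be $r$-separated. Let $Z$ be a subset of a fixed ball in $\R^{d+1}$ such that
\begin{equation}\label{KT}
\#(Z\cap B(\zeta,\sigma))\le K(\sigma/r)^\alpha\qquad(\zeta\in\R^{d+1},\ \sigma\ge r).
\end{equation}
Then
\[\#\{(a,b)\in\sA\times\sB:\operatorname{dist}(\tilde a+\tilde b,Z)\lesssim r\}\lessapprox K\,\#\sA\,\#\sB\,\Big(\frac{r^{-\alpha n}}{(\#\sA)^2(\#\sB)^{n-1}}\Big)^{\frac1{2(n-1)}}.\]
\end{proposition}
\begin{proof}
Put $R=1/r$, $D=R^\alpha$, $U=[-R,R]^{d+1}$ and $\langle H\rangle_X=R^{-d-1}\int_XH$. Let
\[\mathcal E_\sA(\xi)=R^d\int_{\sA+B(0,r)}e^{i\xi\cdot\tilde y}dy,\qquad W(\xi)=\sum_{\zeta\in Z}e^{-i\xi\cdot\zeta},\]
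and define $\mathcal E_\sB$ likewise. Majorize the indicator of $B(0,Cr)$ by a Schwartz bump with Fourier support in $U$. Fourier inversion then bounds the number of pairs by $C\langle|\mathcal E_\sA\mathcal E_\sB W|\rangle_U$. In the same way, for a cube $\square$ of side $t\in[1,R]$,
\begin{equation}\label{W}
\int_\square|W|^2\lesssim t^{d+1}\#\{(\zeta,\zeta')\in Z^2:|\zeta-\zeta'|\le1/t\}\lesssim K^2D^2t^{d+1-\alpha}.
\end{equation}
In particular $\langle|W|^2\rangle_U\lesssim K^2D$. By Plancherel, $\langle|\mathcal E_\sB|^2\rangle_U\lesssim\#\sB$. Hence the unit cubes on which $|\mathcal E_\sA|\le1$ contribute $O(KD^{1/2}(\#\sB)^{1/2})$, which is acceptable.

Fix a dyadic $\ell$ with $1\le\ell\lesssim\#\sA$. Let $X$ be the union of the unit cubes of $U$ on which $\ell<\sup|\mathcal E_\sA|\le2\ell$. Start with $X_{1/2}=\emptyset$. For $\gamma=1,2,4,\dots$, choose a maximal union of unit cubes $X_\gamma$, with $X_{\gamma/2}\subset X_\gamma\subset X$, such that
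\[|X_\gamma\cap\square|\le\gamma t^{d+1-\alpha}\quad\text{for all dyadic cubes $\square$ of side }t\in[1,R].\]
We reach $X$ once $\gamma\ge D$. Put $\phi=(\gamma^2/D)^{1/(n+1)}$. Then \eqref{DZ}, with $\nu=d+1-\alpha$, gives
\begin{equation}\label{DZ2}
\langle|\mathcal E_\sB|^2\rangle_{X_\gamma}\lessapprox\phi\,\#\sB,\qquad\ell^2\langle1\rangle_{X_\gamma}\lessapprox\phi\,\#\sA.
\end{equation}
For the second bound we apply \eqref{DZ} also to the derivatives of $\mathcal E_\sA$ and use Sobolev embedding on unit cubes. When $d=2$, the exponent $\frac14$ in $\phi$ comes from a weighted geometric mean of \eqref{DZ} and the Plancherel bound.

Let $Y=X_\gamma\setminus X_{\gamma/2}$. By maximality of $X_{\gamma/2}$ (trivially if $\gamma=1$), each unit cube of $Y$ lies in a dyadic cube with $|X_\gamma\cap\square|>\frac\gamma2t^{d+1-\alpha}$. Summing \eqref{W} over the maximal such cubes gives $\int_Y|W|^2\lesssim K^2D^2|X_\gamma|/\gamma$. Therefore, with $\vartheta=\frac2{n-1}\le1$,
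\[\langle|W|^2\rangle_Y\lessapprox K^2D^2\min\Big\{\frac1D,\frac{\phi\,\#\sA}{\gamma\ell^2}\Big\}\le K^2D^{1+\vartheta}\Big(\frac{\phi\,\#\sA}{\gamma\ell^2}\Big)^\vartheta.\]
Since $\phi^{1+\vartheta}=\gamma^\vartheta D^{-\vartheta/2}$, Cauchy--Schwarz and \eqref{DZ2} yield
\[\langle|\mathcal E_\sA\mathcal E_\sB W|\rangle_Y^2\lessapprox K^2D^{1+\vartheta/2}\ell^{2-2\vartheta}(\#\sA)^\vartheta\#\sB\lesssim K^2D^{\frac n{n-1}}(\#\sA)^{2-\frac2{n-1}}\#\sB.\]
Summing over the $O(\log^2\la)$ pairs $(\ell,\gamma)$ finishes the proof.
\end{proof}

\section{$L^2$ estimates on small cubes}\label{s:L2}
In this section $d\ge3$, $\de\le r\le\de^{1/2}$ and $\Lambda=r/\de$. Write
\[T_{y,s}g(x)=\int\psi_\la(\Phi(x,y,z)-s)g(z)\,dz.\]

\begin{lemma}\label{flat}
Let $g$ be supported in a cube of side $r$ with centre $z_0$. For $y_0\in\B$, $s\in[1,4]$ and $\sigma\le\frac14$, let $X=\Sigma(\tilde y_0+\tilde z_0,s,\sigma)$ and $X^\kappa=\{x\in X:|J(x,y_0,z_0)|\ge\kappa\}$. Then
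\begin{enumerate}
\item $\int_{X^\kappa}(\G g)^2\lesssim\sigma\kappa^{-1}\la^{1-d}\|g\|_2^2$;
\item $\int_X(\G g)^2\lesssim\sigma\Lambda\la^{1-d}\|g\|_2^2$;
\item $\int_{X^\kappa}|T_{y_0,s}g|^2\lesssim\kappa^{-1}\la^{1-d}\|g\|_2^2$, provided $\sigma\le\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z=z_0+h$ we have $|x-z|^2=|x-z_0|^2-2(x-z_0)\cdot h+|h|^2$ and $\la|h|^2\lesssim1$. Expanding $e^{i\tau|h|^2}$ in powers of $(\tau/\la)(\la|h|^2)$, we may drop this factor. Let $\hat g$ be the Fourier transform of $g(z_0+\cdot)$. For $e\in\R^d$, the quadratic polynomial $P(t)=\Phi(z_0+te,y_0,z_0)-s$ satisfies
\begin{equation}\label{ray}
tP'(t)=2J(z_0+te,y_0,z_0).
\end{equation}
For $Y\subset X$ put $m_Y(e)=|\{t\in[\frac14,1]:z_0+te\in Y\}|$. A change of variables gives
\[\int_Y\int_{\la/2}^{2\la}|\hat g(2\tau(x-z_0))|^2d\tau\,dx\lesssim\la^{1-d}\int|\hat g(\xi)|^2m_Y(\xi/\la)\,d\xi.\]
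By \eqref{ray}, $m_{X^\kappa}\lesssim\sigma/\kappa$. This proves (1).

The support of $g$ implies $|\hat g|^2\lesssim|\hat g|^2*r^d(1+r|\cdot|)^{-d-1}$. So (2) holds if $m_X$ has mean $O(\sigma\Lambda)$ on each ball $B(e,1/\Lambda)$. This follows from
\[\int_{1/4}^1|X\cap B(z_0+te,1/\Lambda)|\,dt\lesssim\sigma\Lambda^{1-d},\]
which we now check. We may assume $\Lambda\ge8$. On the part of $X$ where $|x-z_0|\le\frac14$ we have $|2x-y_0-z_0|\ge\frac12$. That part lies in a shell of thickness $O(\sigma)$, so it meets each ball in measure $O(\sigma\Lambda^{1-d})$. Any other point of $X$ lies in the ball only if $|e|\ge\frac18$, and then only for a set of $t$ of measure $O(1/\Lambda)$. These points are handled by Lemma \ref{shell}(1).

For (3), write $x=z_0+te$ with $|e|=1$ and $t\in[t_0,2t_0]$, where $t_0$ is dyadic. Put $\varphi(t)=P(t)/t$. The function to be estimated is
\[\frac1t\int_{\la t_0/2}^{4\la t_0}\chi\Big(\frac\tau{\la t}\Big)e^{i\tau\varphi(t)}\hat g(2\tau e)\,d\tau.\]
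Mellin inversion writes $\chi(a)=\int c(\mu)a^{i\mu}d\mu$ with $c\in L^1$, so we may drop the factor $\chi$. The map $\varphi$ is at most two-to-one. On $X^\kappa$, \eqref{ray} gives $|\varphi'|=t^{-2}|2J-P|\ge\kappa t^{-2}$. By Plancherel's theorem in the variable $\varphi$, the square integral with respect to $t^{d-1}dt$ is
\[\lesssim\frac{t_0^{d-1}}\kappa\int_{\la t_0/2}^{4\la t_0}|\hat g(2\tau e)|^2d\tau\lesssim\frac{\la^{1-d}}\kappa\int_{\la t_0/2}^{4\la t_0}|\hat g(2\tau e)|^2\tau^{d-1}d\tau.\]
Sum over $t_0$ and integrate in $e$.
\end{proof}

\begin{lemma}\label{two}
Let $|f|\le\one_F$ and $|g|\le\one_G$, where $F$ and $G$ each lie in a subcube of $\B$ of side $r$. Choose $a,b\in[0,d]$ with
\begin{equation}\label{ab}
\max\{|F|,\de^d\}\approx\Lambda^a\de^d,\qquad\max\{|G|,\de^d\}\approx\Lambda^b\de^d,
\end{equation}
and put $c=a+b$. Then $\|\T(f,g)\|_{L^1(\B)}\lessapprox r^{-\beta}\Lambda^{\beta(2-c/2)}|F||G|$.
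\end{lemma}
\begin{proof}
For $c\le2$ this follows from \eqref{L1}. Let $y_0,z_0$ be the centres of the cubes. Outside $\lessapprox r^{-\beta}$ shells $\Sigma(\tilde y_0+\tilde z_0,s,C\la^\epsilon r)$, the function $\T(f,g)$ is negligible. On each shell we use $\T(f,g)\lesssim\G f\,\G g$ and Cauchy--Schwarz. By the middle bound of \eqref{L2}, in Lemma \ref{flat}(1),(2) with $\kappa\le1$ we may replace $\|g\|_2$ by
\begin{equation}\label{min}
\min\{\|g\|_2,\la^{d/2}\|g\|_1\}\lesssim\la^{d/2}\Lambda^{-b/2}|G|,
\end{equation}
and similarly for $f$. Part (2) then gives the bound $r^{-\beta}\Lambda^{2-c/2}|F||G|$, which suffices for $c\ge4$.

For $2\le c\le4$ take $\kappa=\Lambda^{1-c/2}\in[r,1]$. Where $|J(x,y_0,z_0)|$ and $|J(x,z_0,y_0)|$ are both at least $\kappa$, part (1) gives the bound $r^{-\beta}|F||G|$. Moving $y_0,z_0$ within their cubes changes $J$ by $O(r)$. So by Lemma \ref{shell}(3) the other $x$ contribute
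\[\lessapprox\la^\beta\kappa|F||G|=r^{-\beta}\Lambda^{\beta+1-c/2}|F||G|.\]
Both exponents $0$ and $\beta+1-\frac c2$ are at most $\beta(2-\frac c2)$.
\end{proof}

\section{Estimates for the local maximal operator}\label{s:loc}
The first two lemmas correspond to the vertices $Q$ and $P_1$.

\begin{lemma}\label{edge}
If $d\ge3$ and $v=\frac\beta{d-1+\beta}$, then $\CC(0,v)\lessapprox1$.
\end{lemma}
\begin{lemma}\label{vertex}
If $d\ge3$, $\theta=\frac\beta{d(d+\beta)}$ and $(u,v)=(2\theta,(d-1)\theta)$, then $\CC(u,v)\lessapprox1$.
\end{lemma}
\begin{lemma}\label{d2}
If $d=2$, $\beta\le\frac1{12}$, $u\in\{0,v\}$ and $u+v\le\frac1{12}$, then $\CC(u,v)\lessapprox\la^{\beta-\Theta_\beta(u,v)}$.
\end{lemma}
In the proofs we may assume that $\la$ is large.

\subsection{Proof of Lemma \ref{edge}}
By Minkowski's inequality it suffices to prove, uniformly in $y\in\B$,
\begin{equation}\label{lin}
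\big\|\max_{s\in S}|T_{y,s}g|\big\|_{L^{p_2}(\B)}\lessapprox\|g\|_{p_2}.
\end{equation}
Split $g=\sum g_\square$ along a grid of cubes of side $\de^{1/2}$ with centres $z_\square$. Put $\kappa_0=\la^{-1/5}$. Multiply $T_{y,s}g_\square(x)$ by a smooth cutoff that equals $1$ on $\B$ and is supported in $2\B$, and by the partition
\[1=\chi_0(J/\kappa_0)+\sum_{\kappa=2\kappa_0,4\kappa_0,\dots}\ \sum_\pm\chi(\pm J/\kappa),\qquad J=J(x,y,z_\square).\]
Summing in $\square$ gives $T_{y,s}=T_s^0+\sum_{\kappa,\pm}T_s^{\kappa,\pm}$ on $\B$, with $O(\log\la)$ terms. By Lemma \ref{shell}(3), the $L^1$ operator norms are $O(\kappa_0)$ and $O(\kappa)$ respectively. We claim that
\begin{equation}\label{fold}
\|T_s^{\kappa,\pm}g\|_2^2\lesssim\kappa^{-1}\la^{1-d}\|g\|_2^2.
\end{equation}

For a single $g_\square$ this is Lemma \ref{flat}(3), because $T_{y,s}g_\square$ is negligible where $|\Phi(x,y,z_\square)-s|>\kappa_0$. It remains to show that the kernel of $(T_s^{\kappa,\pm})^*T_s^{\kappa,\pm}$ is negligible when $|z-z'|\ge\de^{1/2}$. Let $\Phi,J$ and $\Phi',J'$ denote the values at $(x,y,z)$ and $(x,y,z')$. Up to conjugation the kernel is
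\[\int A(x)\psi_\la(\Phi-s)\overline{\psi_\la(\Phi'-s)}\,dx,\qquad|\nabla^mA|\lesssim\kappa^{-m}.\]
On the support of $A$, the numbers $J$ and $J'$ have the same sign and size $\approx\kappa$.

Let $c_1$ be a small constant. As $\kappa|z-z'|\ge\de^{7/10}$, we may insert the factor $\chi_0\big(\frac{\Phi-\Phi'}{c_1\kappa|z-z'|}\big)$ at a negligible cost. Since $\Phi-\Phi'$ is affine with gradient $2(z'-z)$, the derivative bounds persist. Now write out both factors $\psi_\la$. For $\tau,\tau'\approx\la$, the phase $\tau\Phi-\tau'\Phi'$ has $x$-gradient $2V$, where
\[V=(\tau-\tau')(2x-y-z)+\tau'(z'-z).\]
Direct expansion shows that
\[V\cdot\big(\tau(x-z)+\tau'(x-z')\big)=(\tau-\tau')(\tau J+\tau'J')+\tau\tau'(\Phi-\Phi').\]
These two identities give
\[\la|z-z'|\lesssim|V|+|\tau-\tau'|,\qquad\kappa|\tau-\tau'|\lesssim|V|+c_1\kappa\la|z-z'|.\]
For small $c_1$ it follows that $|V|\gtrsim\kappa(|\tau-\tau'|+\la|z-z'|)$. In particular the affine field $V$ satisfies $|\nabla V|\lesssim|V|/\kappa$. Each integration by parts in $x$ therefore gains $(\kappa|V|)^{-1}\lesssim\kappa^{-2}\la^{-1/2}\le\la^{-1/10}$. This proves \eqref{fold}.

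Take the maximum over $s$ and interpolate between $L^1$ and $L^2$, with weights $1-2v$ and $2v$. The $L^{p_2}$ norm of $\max_s|T_s^{\kappa,\pm}|$ is
\[\lessapprox(\la^\beta\kappa)^{1-2v}(\la^{\beta+1-d}\kappa^{-1})^v=\kappa^{1-3v}\lesssim1,\]
because $v\le\frac1d\le\frac13$. For the remaining term write $T_s^0=T_{y,s}-\sum T_s^{\kappa,\pm}$. By \eqref{L2}, with $f$ a point mass, and by \eqref{fold}, the squared $L^2$ norm of $\max_s|T^0_s|$ is $\lessapprox\la^{2-d}+\la^{\beta+1-d}\kappa_0^{-1}$. Its $L^{p_2}$ norm is thus
\[\lessapprox\la^{(\beta-\frac15)(1-2v)-(d-2)v}+1.\]
The exponent is nonpositive exactly when $5\beta(1-\beta)\le d-1-\beta$. This holds since $5\beta^2-6\beta+2>0$, and \eqref{lin} follows.\qed

\subsection{Proof of Lemma \ref{vertex}}
By \eqref{basic} we may assume $\beta>0$. We estimate $I=\|\T(f,g)\|_{L^1(\B)}$. Put $H(c)=d(u+v)-cv$. As $u\le v$,
\begin{equation}\label{H1}
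H(a+b)\le(d-a)u+(d-b)v\qquad(a,b\ge0).
\end{equation}
Moreover $H(3)=\theta(d^2-2d+3)\ge\frac\beta2$ and $v\le\frac\beta2(1-4v)$. Both inequalities are most restrictive at $\beta=1$, where they read $(d-2)(d-3)\ge0$. Hence $4v<1$ and
\begin{equation}\label{H2}
\tfrac\beta2-\tfrac\beta2(1-4v)(c-3)_+\le H(c)\qquad(c\ge0).
\end{equation}

\subsubsection*{Step 1: large sets}
Define $a,b$ by \eqref{ab} with $\Lambda=\la$, and let $c=a+b$. By \eqref{H1}, $\la^{H(c)}\lesssim|F|^{-u}|G|^{-v}$. By \eqref{L2} and \eqref{min}, $I\lesssim\la^{1-c/2}|F||G|$. So we are done unless $c<2-2H(c)$. In that case
\[H(c)>\frac{d(u+v)-2v}{1-2v}=\beta\,\frac{d^2-d+2}{d^2-(d-2)\beta}\ge\frac{7\beta}8.\]
We may therefore assume that
\begin{equation}\label{low}
\la^{7\beta/8}\lesssim|F|^{-u}|G|^{-v}.
\end{equation}

\subsubsection*{Step 2: level sets of the adjoint}
For some measurable $s:\B\to S$ and $|h|\le1$,
\begin{equation}\label{dual}
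I=\iint\Psi(\tilde y+\tilde z)f(y)g(z)\,dy\,dz,\qquad\Psi(\zeta)=\int_\B h(x)\psi_\la(q_\zeta(x)-s(x))\,dx.
\end{equation}
Fix a dyadic $\rho$ with $\la^{7\beta/8}\le\rho\lesssim\la$. Let $\Gamma_\rho$ be the set of points $\tilde y+\tilde z$, with $y,z\in\B$, at which $\rho<|\Psi|\le2\rho$. Choose a maximal $Z\subset\Gamma_\rho$ such that each dyadic cube of side $r\in[\de,1]$ contains at most $r/\de$ points of $Z$. Call a cube \emph{full} if equality holds. By maximality, the full cubes cover $\Gamma_\rho$.

Let $Z'$ be the part of $Z$ in a ball $B(\zeta_0,\sigma)$, with $\de\le\sigma\lesssim1$. For $\zeta\in Z'$ the integral defining $\Psi(\zeta)$ may be restricted, at a negligible cost, to
\begin{equation}\label{X0}
X_0=\{x\in\B:\operatorname{dist}(q_{\zeta_0}(x),S)\le C\la^\epsilon\sigma\},\qquad|X_0|\lessapprox\sigma^\alpha.
\end{equation}
Cauchy--Schwarz and Lemma \ref{shell}(2) give
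\begin{align*}
(\rho\,\#Z')^2&\lesssim\la^2|X_0|\sum_{s\in S}\sum_{\zeta,\zeta'\in Z'}|\Sigma(\zeta,s,\de^{1-\epsilon})\cap\Sigma(\zeta',s,\de^{1-\epsilon})|\\
&\lessapprox\sigma^\alpha\la^\beta\sum_{\zeta,\zeta'\in Z'}\frac1{\de+|\zeta-\zeta'|}\lessapprox\sigma^\alpha\la^{1+\beta}\#Z'.
\end{align*}
A full cube of side $r$ contains $\Lambda=r/\de$ points of $Z$. So the centres of these cubes satisfy \eqref{KT} with
\begin{equation}\label{K}
K\lessapprox(\rho_1/\rho)^2,\qquad\rho_1=r^{-\beta}\Lambda^{\beta/2}=\la^\beta\Lambda^{-\beta/2}.
\end{equation}
If any such cube exists, then $\rho\lessapprox\rho_1$. Hence $\Lambda\lessapprox\la^{1/4}$, and in particular $r\le\de^{1/2}$.

\subsubsection*{Step 3: decomposition into products of cubes}
Let $\mathcal P_{\rho,r}$ consist of the products $\square\times\square'$ of dyadic subcubes of $\B$ of side $r$ that contain a point $(y,z)$ with $\tilde y+\tilde z$ in a full cube of side $r$. For each product, define $a,b,c$ as in Lemma \ref{two} from $F\cap\square$ and $G\cap\square'$. We claim that
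\begin{equation}\label{cost}
I\lessapprox\la^{\frac{7\beta}8}|F||G|+\sum_{\rho,r}\sum_{\mathcal P_{\rho,r}}\min\{\rho,r^{-\beta}\Lambda^{\beta(2-c/2)}\}\,|F\cap\square|\,|G\cap\square'|.
\end{equation}
Consider the products, for all $\rho$ and $r$, for which the second entry of the minimum is the smaller. They are dyadic cubes in $\R^{2d}$, so their union is the disjoint union of the maximal ones. On each maximal one we bound the integral \eqref{dual} by Lemma \ref{two}. At any other point $(y,z)$, either $|\Psi(\tilde y+\tilde z)|\lesssim\la^{7\beta/8}$, or $|\Psi(\tilde y+\tilde z)|\le2\rho$ and the point lies in a member of $\mathcal P_{\rho,r}$ whose minimum equals $\rho$. This proves \eqref{cost}.

\subsubsection*{Step 4: counting}
The first term of \eqref{cost} is acceptable by \eqref{low}. So is the contribution of cubes with $|F\cap\square|\le\la^{-d-2}|F|$ or $|G\cap\square'|\le\la^{-d-2}|G|$. Up to logarithmic factors we may then fix $\rho$ and $r$, and restrict to $n_1$ cubes with $|F\cap\square|\approx m_1$ and $n_2$ cubes with $|G\cap\square'|\approx m_2$. We may take $a,b$ to be the same for all of them.

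The proportion of these $n_1n_2$ products that belong to $\mathcal P_{\rho,r}$ is at most one. So we may raise its bound from Proposition \ref{sum} to the power $2v<1$. By \eqref{K}, the proportion is
\[\lessapprox(\rho_1/\rho)^{4v}r^{-\alpha d\theta}n_1^{-u}n_2^{-v}.\]
Since $\rho\lessapprox\rho_1$, the minimum in \eqref{cost} is $\lessapprox\rho^{4v}\big(\rho_1\Lambda^{-\beta(c-3)_+/2}\big)^{1-4v}$. By \eqref{H2} and \eqref{H1}, its product with $(\rho_1/\rho)^{4v}$ is
\[\lessapprox r^{-\beta}\Lambda^{H(c)}\lesssim r^{-\beta}(r^d/m_1)^u(r^d/m_2)^v.\]
The contribution to \eqref{cost} is therefore
\[\lessapprox r^{d(u+v)-\alpha d\theta-\beta}(n_1m_1)^{1-u}(n_2m_2)^{1-v}\lesssim|F|^{1-u}|G|^{1-v},\]
because $d(u+v)-\alpha d\theta=d(d+\beta)\theta=\beta$.\qed

\subsection{Proof of Lemma \ref{d2}}
As in Step 4, we may assume that $F$ is spread evenly, up to a factor of two, over $n_1$ dyadic squares of side $\de$, and $G$ over $n_2$ such squares. Put
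\[Y=\max\{1,\ n_2\de^\alpha,\ (n_1n_2)^{1/2}\de^{3\alpha/4}\},\qquad r=Y^{-1/3}.\]
Since $n_i\lesssim\la^2$, we have $r^2\gtrsim\de^{7/8}$. Since $n_1\ge\la^2|F|$ and $n_2\ge\la^2|G|$, we have $Y^{-u-v}\le\la^{-\Theta_\beta(u,v)}|F|^{-u}|G|^{-v}$. So it suffices to prove
\begin{equation}\label{goal2}
\|\T(f,g)\|_{L^p(\B)}\lessapprox\la^\beta Y^{-1/12}|F||G|=\la^\beta r^{1/4}|F||G|.
\end{equation}
Write $\Phi-s=2|x-m|^2-\varsigma$, where $m=\frac{y+z}2$ and $\varsigma=s-\frac12|y-z|^2$. For fixed $s$, the pair $(m,\varsigma)$ is a bi-Lipschitz function of $\tilde y+\tilde z$. We split the kernel according to whether $\varsigma\ge r^2$.

\subsubsection*{Contribution from $\varsigma\ge r^2$}
Let $Wh(m,\varsigma)=\int_\B h(x)\psi_\la(2|x-m|^2-\varsigma)dx$. This is a Fourier multiplier in $m$, with symbol
\[C\int\chi(\tau/\la)e^{-i(\tau\varsigma+|\xi|^2/8\tau)}\frac{d\tau}\tau.\]
For $\varsigma\approx1$, stationary phase shows that, up to a rapidly decreasing error, the symbol is $\la^{-1/2}e^{-i|\xi|\sqrt{\varsigma/2}}$ times a symbol of order zero supported in $|\xi|\approx\la$. The local smoothing theorem of Guth, Wang and Zhang \cite{GWZ} states that
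\[\|e^{it\sqrt{-\Delta}}h\|_{L^4(\R^2\times[1,2])}\lessapprox\|h\|_4\quad\text{if }\operatorname{supp}\hat h\subset B(0,C\la).\]
Hence $\int_{\varsigma\approx1}|Wh|^4\lessapprox\la^{-2}\|h\|_4^4$. Rescaling gives $\int_{\varsigma\approx t^2}|Wh|^4\lessapprox t^{-2}\la^{-2}\|h\|_4^4$ for $r\lesssim t\lesssim1$. The derivatives $\de^j\nabla^jWh$ obey the same bounds for bounded $m$. By Sobolev embedding on $\de$-cubes, the sum of $|Wh|^4$ over a $\de$-separated subset of $\B\times[r^2,4]$ is $\lessapprox r^{-2}\la\|h\|_4^4$.

Linearize the $L^1$ norm of this part of the operator as in \eqref{dual}. The resulting $\Psi$ is a sum of $\#S$ terms $\one_{\varsigma\ge r^2}W(h\one_{\{s(x)=s\}})$. Let $Z$ be a maximal $\de$-separated subset of $\Gamma_\rho$, where $\de\le\rho\lesssim\la$. H\"older's inequality in $s$ and \eqref{X0} give
\[\rho^4\#(Z\cap B(\zeta_0,\sigma))\lessapprox\la^{3\beta}r^{-2}\la\sigma^\alpha.\]
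Thus \eqref{KT} holds at scale $\de$ with $K\lessapprox r^{-2}(\la^\beta/\rho)^4$. We use Proposition \ref{sum}, and also the trivial bound $O(n_1\#Z)$ for the number of pairs. They show that the proportion of $F\times G$ on which $\tilde y+\tilde z\in\Gamma_\rho$ is $\lessapprox\min\{1,K/Y\}\le(K/Y)^{1/4}$. Each level therefore contributes $\lessapprox\la^\beta r^{-1/2}Y^{-1/4}|F||G|$, in agreement with \eqref{goal2}. The levels below $\de$ contribute $O(\de|F||G|)$.

\subsubsection*{Contribution from $\varsigma<r^2$}
At a negligible cost we may assume $|\varsigma|\le r^2$ and $|x-m|\le r$. Call a grid square of side $r$ \emph{heavy} if it contains more than the proportion $r^{1/2}$ of $F$ or of $G$. There are $O(r^{-1/2})$ heavy squares.

If $y$ or $z$ lies in a heavy square, then $x$ is at distance $\sqrt{s/2}+O(r)$ from its centre. This confines $x$ to a set of measure $\lessapprox r^{\alpha-1/2}$. By H\"older's inequality and \eqref{L1}, these pairs contribute $\lessapprox r^{(\alpha-\frac12)(1-u-v)}\la^\beta|F||G|$. The exponent of $r$ exceeds $\frac14$.

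Now fix $s$. Let $\mu$ be the proportion of pairs in $F\times G$ with $|\varsigma|\le r^2$ and with neither point in a heavy square. By Cauchy--Schwarz, $\mu^2$ is at most the proportion of triples $(y,y',z)$ for which $(y,z)$ and $(y',z)$ are both such pairs. Triples with $|y-y'|\le r$ have proportion $O(r^{1/2})$. Otherwise $z$ lies in two congruent annuli of radius $\approx1$ and thickness $O(r^2)$, whose centres are at least $r$ apart. Their intersection is covered by $O(1)$ squares of side $r$, so these triples also have proportion $O(r^{1/2})$. Thus $\mu\lesssim r^{1/4}$. Integrating in $x$ and summing in $s$ completes the proof of \eqref{goal2}.\qed

\section{Estimates for the global maximal operator: proof of Theorem \ref{main}}\label{s:glob}
\begin{lemma}\label{global}
If $(u,v)$ is good, $p\le1$ and $p_1,p_2<\infty$, then $\M^n:L^{p_1}\times L^{p_2}\to L^{p,\infty}$ is bounded uniformly in $n$.
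\end{lemma}

We first deduce the theorems. Let $d\ge3$. By \eqref{basic}, Lemmas \ref{edge} and \ref{vertex}, and convexity, $\CC\lessapprox1$ on the polygon $\{\Theta_\beta\ge\beta\}$. The points $(\frac12,\frac12)$, $(0,\frac12)$ and $(\frac12,0)$ are good. By convexity again, every $(u,v)\in[0,1)^2$ with $\Theta_\beta(u,v)>\beta$ is good.

Lemma \ref{global} gives weak type at those points with $p\le1$, and \eqref{triv} gives the required bounds when $p_1$ or $p_2$ is infinite. Multilinear Marcinkiewicz interpolation \cite[Section 7.2]{Gr} then gives strong type in the interior of the polygon. This proves Theorem \ref{main}.

For Theorem \ref{plane}(1) we argue in the same way. Lemma \ref{d2} gives $\CC\lessapprox1$ at $(0,\frac\beta{1+\beta})$ and at $u=v=\frac{2\beta}{5+3\beta}$, and it shows that $(0,\frac1{12})$ is good. For Theorem \ref{plane}(2), \eqref{basic} alone gives $\CC\lessapprox1$ at $(0,\frac12)$ and at $u=v=\frac\beta{2+2\beta}$.

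\subsection{Proof of Lemma \ref{global}}
Let $\|f_j\|_{p_j}=1$ for $j=1,2$, and let $\gamma>0$. Take the Calder\'on--Zygmund decomposition $f_j=g_j+h_j$ in $L^{p_j}$ at height $\gamma_j=\gamma^{p/p_j}$. Thus $\|g_j\|_\infty\lesssim\gamma_j$ and $\|h_j\|_{p_j}\lesssim1$, and $h_j$ is a sum of mean-zero pieces on disjoint cubes of total measure $O(\gamma^{-p})$.

Let $\mathcal F$ be the union of the tenfold dilates of all these cubes and of the sets $\{M_{HL}h_j>\gamma_j\}$. Then $|\mathcal F|\lesssim\gamma^{-p}$. Off $\mathcal F$, the three terms involving some $g_j$ are $O(\gamma)$ by \eqref{triv}.

Apply \eqref{dec} to $(h_1,h_2)$. Off $\mathcal F$, its first term is $O(\gamma)$, and only cubes of side at most $2^k$ contribute to $\M_{\la,k}$. The unit-scale kernel has gradient $O(\la^2)$. By cancellation, the terms involving cubes of side below $\la^{-3}2^k$ contribute $O(\la^{-1}M_{HL}h_1M_{HL}h_2)=O(\gamma/\la)$, uniformly in $k$.

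Let $h_j^{\la,k}$ collect the pieces with side in $[\la^{-3}2^k,2^k]$. We have shown that off $\mathcal F$,
\[\M^n(f_1,f_2)\lesssim\gamma+\sum_{\la,k}\M_{\la,k}(h_1^{\la,k},h_2^{\la,k}).\]
Each piece occurs for $O(\log\la)$ values of $k$. By Lemma \ref{single} and H\"older's inequality in $k$, the integral of the $p$-th power of the last sum is
\[\lesssim\sum_\la\la^{-\epsilon p}\prod_{j=1}^2\Big(\sum_k\|h_j^{\la,k}\|_{p_j}^{p_j}\Big)^{p/p_j}\lesssim\sum_\la\la^{-\epsilon p}\log\la\lesssim1.\]
Chebyshev's inequality gives $|\{\M^n(f_1,f_2)>C\gamma\}|\lesssim\gamma^{-p}$.\qed

\section{Examples}\label{s:ex}
Let $\sA,\sB\subset\B$ be $\de$-separated, and let $F,G$ be their $C_2\de$-neighbourhoods, with $C_2$ large in terms of a given $C_1$. For $t\in E\cap[1,2]$,
\begin{equation}\label{cap}
\M_E(\one_F,\one_G)(x)\gtrsim\de^{2d-1}\#\{(a,b)\in\sA\times\sB:|\Phi(x,a,b)-t^2|\le C_1\de\}.
\end{equation}
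Indeed, each such pair accounts for a cap of radius $\approx\de$ on $\mathbb S^{2d-1}$, and these caps have bounded overlap.

\subsection{Proof of Theorem \ref{nec}}
The case $\beta=0$ is trivial. Since $\Theta_\beta$ is continuous in $\beta$, we may lower $\beta$ slightly. After rescaling, we may thus assume that $0<\beta<1$ and that $E'=\{t^2:t\in E\cap[1,2]\}$ has positive $\beta$-dimensional Hausdorff content.

Let $S\subset E'$ be maximal subject to $\#(S\cap I)\le(|I|/\de)^\beta$ for dyadic intervals with $\de\le|I|\le1$. Then $E'$ is covered by disjoint intervals with $\#(S\cap I)\ge\frac12(|I|/\de)^\beta$. Hence $\#S\approx\de^{-\beta}$.

\subsubsection*{The sets}
Put $M=\lfloor\de^{-\alpha/2}\rfloor$ and $L=\{j\de^{1/2}/M:1\le j\le M\}$. Take $\sA=\sA'\times L$ and $\sB=\sB'\times L$. Here $\sA',\sB'\subset\R^{d-1}$ depend on a parameter $c\in[\frac1{200d},\frac1{100d}]$ and are chosen in one of two ways:
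\begin{itemize}
\item[(I)] $\sA'=\{0\}$ and $\sB'=\{cje_1/M:1\le j\le M\}$;
\item[(II)] $d\ge3$ and $\sA'=\sB'=\frac cn\{1,\dots,n\}^{d-1}$, where $n=\lfloor M^{1/(d+1)}\rfloor$.
\end{itemize}
Let $Z'$ be the set of points $(w',\omega)=(a'+b',|a'|^2+|b'|^2)$ that have at least $c_2\#\sA'\#\sB'/M$ representations, with $c_2$ a small constant. Then $M\lessapprox\#Z'\lesssim M$. This is clear in case (I).

In case (II) there are $O(n^{d+1})$ sums in all, so $Z'$ accounts for at least half of the pairs. The point $(w',\omega)$ determines $|a'-b'|^2$. By the divisor bound for sums of two squares, an integer of size $O(n^2)$ is a sum of $d-1$ squares in $\lessapprox n^{d-3}$ ways. Hence $\#Z'\gtrapprox n^{d+1}\approx M$.

Now let
\[Z=\{(w',l\de^{1/2}/M,\omega):(w',\omega)\in Z',\ l\in\Z,\ M/2\le l\le M\}.\]
The squares of elements of $L$ are at most $\de$. So each point of $Z$ is within $2\de$ of $\tilde a+\tilde b$ for $\gtrsim\de^\alpha\#\sA\,\#\sB$ pairs. By \eqref{cap},
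\begin{equation}\label{lower}
\M_E(\one_F,\one_G)\gtrsim\de^{-\beta}|F||G|\quad\text{on the support of }\ \mathcal N=\sum_{\zeta\in Z}\sum_{s\in S}\one_{\Sigma(\zeta,s,\de)}.
\end{equation}

\subsubsection*{The support of $\mathcal N$ is large}
We have $\int\mathcal N\gtrapprox M^2\de^{1-\beta}\approx1$. We show that $\int\mathcal N^2\lessapprox1$ for some $c$. First let $d\ge3$. For $\zeta_i=(w_i,\omega_i)\in Z$ put $r=\de+|w_1-w_2|$. By Lemma \ref{shell}(2), the pair $(\zeta_1,\zeta_2)$ contributes
\begin{equation}\label{pair}
\lesssim\frac{\de^2}r\#\{(s_1,s_2)\in S^2:|s_1-s_2-\omega_1+\omega_2|\lesssim r\}\lesssim\de^\alpha(r/\de)^{-\alpha}.
\end{equation}
Call the pair \emph{exceptional} if $w_1'=w_2'$ and $\omega_1\ne\omega_2$.

Fix $\zeta_1$ and $\de\le\sigma\le1$, and count the non-exceptional $\zeta_2$ with $r\le\sigma$. There are $\lesssim\min\{M,1+\sigma M\de^{-1/2}\}$ with $w_2'=w_1'$, and $\lesssim\sigma M^2$ with $w_2'\ne w_1'$. Both numbers are $O((\sigma/\de)^\alpha)$. So the non-exceptional pairs contribute $O(M^2\de^\alpha\log\la)=O(\log\la)$.

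Exceptional pairs occur only in case (II). For them $r$ does not depend on $c$, and $\omega_1-\omega_2=c^2k/n^2$ for an integer $k$ with $0<|k|\lesssim n^2$. For fixed $s_1,s_2$, the condition in \eqref{pair} holds for a set of $c$ of measure $O(rn^2/|k|)$. On average over $c$, these pairs therefore contribute
\[\lesssim M^3\de^{2-2\beta}n^2\log\la\lesssim n^2M^{-1}\log\la\le\log\la.\]

If $d=2$, in case (I), restrict $\mathcal N$ to the sector $x_1/2\le x_2\le2x_1$. The vector $w_1-w_2$ is either vertical or has slope $O(M\de^{1/2})=o(1)$. In the sector it is therefore transversal to the normals of the circles. The measure bound of Lemma \ref{shell}(2) holds there, and the argument is unchanged.

\subsubsection*{Conclusion}
By Cauchy--Schwarz, the support of $\mathcal N$ has measure $\gtrapprox1$ for some $c$. The weak-type bound and \eqref{lower} give $|F|^u|G|^v\lessapprox\de^\beta$. In case (I), $|F|\approx\de^{d-\alpha/2}$ and $|G|\approx\de^{d-\alpha}$. In case (II), $|F|\approx|G|\approx\de^{d-\alpha d/(d+1)}$. Letting $\de\to0$ we obtain
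\[d(u+v)-\alpha\big(\tfrac u2+v\big)\ge\beta,\qquad d(u+v)-\tfrac{\alpha d}{d+1}(u+v)\ge\beta,\]
as well as the first inequality with $u$ and $v$ exchanged. For $d=2$ the second inequality follows from the average of the other two. Thus $\Theta_\beta(u,v)\ge\beta$.\qed

\subsection{Proof of Theorem \ref{plane}(3)}
The set $E=\{(1+j^{-\alpha/\beta})^{1/2}:j\ge1\}$ has upper Minkowski dimension $\beta$. Put $\ell=\de^\alpha\ge\de^{1/2}$. Every point of $[1,1+2\ell]$ is within $O(\de)$ of $t^2$ for some $t\in E$.

For $0.6\le|x_0|^2\le0.9$ choose $e\in\R^2$, depending smoothly on $x_0$, such that
\[|e|^2=1+\ell-|x_0|^2,\qquad(x_0+e)\cdot e=0.\]
This is possible because the prescribed length is less than $|x_0|$. Put $z_0=x_0-e$. Let $X(x_0)$ be the rectangle centred at $x_0$ with side $c\ell^{1/2}$ parallel to $e$ and other side $c\ell$, where $c$ is small. Let $L(x_0)$ be the segment of length $\de/\ell$ centred at $z_0$ and orthogonal to $e$. For $x\in X(x_0)$ and $z\in L(x_0)$,
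\begin{gather*}
\Phi(x,0,z_0)=1+\ell+2(x_0+e)\cdot(x-x_0)+2|x-x_0|^2\in[1,1+2\ell],\\
\Phi(x,0,z)-\Phi(x,0,z_0)=-2(x-x_0)\cdot(z-z_0)+|z-z_0|^2=O(\de).
\end{gather*}

If two of the rectangles meet, their directions differ by $O(\ell^{1/2})$, so each lies in a fixed dilate of the other. A maximal disjoint family therefore has $\approx\ell^{-3/2}$ members, and its union has measure $\approx1$. Let $F=B(0,C\de)$, and let $G$ be the $C\de$-neighbourhood of the corresponding segments. Then $|G|\lesssim\de^2\ell^{-5/2}$. By \eqref{cap}, $\M_E(\one_F,\one_G)\gtrsim\de^3/\ell$ on the union of the rectangles. Weak type forces
\[\de^3\ell^{-1}\lesssim\de^{2(1-u)}(\de^2\ell^{-5/2})^{1-v},\]
that is, $4u+(5\beta-1)v\ge3\beta-1$. At $Q$, where $u=0$ and $v=\frac\beta{1+\beta}$, this reads $(2\beta-1)(\beta-1)\ge0$, which is false.\qed

\end{document}
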